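\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}\newcommand{\fa}{\mathfrak a}
\newcommand{\aff}{\mathfrak{aff}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\e}{\mathbf e}\newcommand{\f}{\mathbf f}
\newcommand{\la}{\lambda}\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}\newcommand{\we}{\wedge}
\newcommand{\spn}[1]{\langle #1\rangle}\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\im}{Im}
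\DeclareMathOperator{\pr}{pr}

\begin{document}\parskip3pt
\title{\bf Anti-self-dual Lie groups of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract.} We find all the left-invariant metrics with $W^+=0$ and $W^-\ne0$ on four-dimensional Lie groups, real or complex, with no restriction on the signature. We then determine which Weyl tensors and which real Lie algebras occur.

\section*{Introduction}

Let $g$ be a left-invariant metric on an oriented 4-dimensional Lie group with Lie algebra $\g$. We allow three settings: $g$ is Riemannian, $g$ is real of neutral signature $(2,2)$, or the group is complex and $g$ is holomorphic. In each of them the Hodge operator is an involution of $\Lambda^2\g^*$, and the Weyl tensor splits as
\[W=W^++W^-.\]
The metric is \textit{anti-self-dual} (ASD) if $W^+=0$. Lorentzian metrics need not be considered, since $W^+$ and $W^-$ are then complex conjugates and vanish together.

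De Smedt and Salamon \cite{DS} showed that, up to local homothety, just two left-invariant Riemannian metrics have $W^+=0$ and $W^-\ne0$. In this paper we solve the same problem without assuming that $g$ is definite. The answer consists of the analogues of their examples, one construction in which all the data can be chosen freely, and nine further explicit families. There is now a continuum of local conformal classes, but strong restrictions remain. For instance, $\tr(W^-)^2=0$ forces $W^-$ to be nilpotent.

The main theorem ({\bf\ref{main}} below) is proved by solving $W^+=0$ \textit{before} imposing the Jacobi identity. In a null frame, anti-self-duality is a single polynomial identity, which forces two cubics to have a common factor. This leaves four normal forms for half of the structure constants (\S2), and the Jacobi identity then determines the other half (\S3). No computer calculation is required, and the Riemannian classification is obtained as a special case. The consequences for Weyl tensors and Lie algebras are derived in \S4, and the curvature formula is proved in the Appendix.

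\section{Summary of results}

The ground field is $\K=\R$ or $\C$. Two pairs $(\g,g)$ are \textit{equivalent} if some Lie algebra isomorphism carries one metric to a non-zero constant multiple of the other. We write $\g'=[\g,\g]$, denote the Heisenberg algebra by $\fh_3$, and use angle brackets for linear spans. There are three classes of examples.

The first is modelled on \cite{DS}. Take $k\in\{1,2\}$, $\tau\in\K$, signs $\ep_1,\ep_2$, and set
\begin{equation}\label{DS}
\begin{array}{l}
[\f_1,\f_2]=\f_2-\ep_1\tau\f_3,\qquad[\f_1,\f_3]=\ep_2\tau\f_2+\f_3,\\[3pt]
[\f_1,\f_4]=2\f_4,\qquad[\f_2,\f_3]=-\f_4,\qquad g=\diag(k^2,\ep_1,\ep_2,\ep_1\ep_2).
\end{array}
\end{equation}

For the second, say that $g$ is of \textit{null type} if there are linearly independent $\xi,\eta\in\g^*$ such that
\begin{equation}\label{null}
d\xi=0,\qquad \xi\we\eta\ \text{ and }\ d\eta\ \text{ are anti-self-dual 2-forms}.
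\end{equation}
An oriented conformal structure is specified by its space of anti-self-dual forms, which may be any 3-dimensional subspace of $\Lambda^2\g^*$ on which the wedge product is non-degenerate. All metrics of null type are therefore obtained by choosing any $\g$, any closed $\xi\ne0$, any $\eta\notin\spn\xi$, and any such subspace containing $\xi\we\eta$ and $d\eta$. There are no equations left to solve.

The third class is best described in a \textit{null frame}. This is a basis $(X_0,X_1,Y_0,Y_1)$ whose only non-zero inner products are, after rescaling $g$,
\[g(X_0,Y_1)=1,\qquad g(X_1,Y_0)=-1,\]
and for which $X_0\we Y_0$ is self-dual. Such frames exist in the neutral and complex settings. The six brackets can be read off from the two polynomials
\begin{equation}\label{B}
B^+(\la)=[X_0+\la X_1,\,Y_0+\la Y_1],\qquad B^-(\mu)=[X_0+\mu Y_0,\,X_1+\mu Y_1].
\end{equation}
The two arguments of $B^+$ span a totally null plane called an \textit{$\alpha$-plane}, and those of $B^-$ span a \textit{$\beta$-plane}; the values $\la,\mu=\infty$ are included. Evaluating $g(R(x,y)x,y)$ on these two pairs $(x,y)$ gives binary quartics $\Psi^+(\la)$ and $\Psi^-(\mu)$. The Ricci terms drop out, and $\Psi^\pm$ is the usual quartic representing $W^\pm$.

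In the following table $\ep=\pm1$, the parameters $r,s,t\in\K$ are arbitrary, and
\[H=X_1+Y_0,\qquad L=Y_1+2\ep X_0.\]
{\footnotesize
\[\hspace*{-25pt}\renewcommand{\arraystretch}{1.45}
\begin{array}{|c|l|l|l|}\hline
&B^+&B^-&\Psi^-\\\hline
1&3X_0+2\la H+\la^2L&4\ep Y_1-7X_0-2\mu H+\mu^2(2\ep X_0-5Y_1)&-16\ep(\mu^4-3\ep\mu^2+3)\\
2&3X_0+2\la H+\la^2L&-3X_0-6\mu H-\mu^2L&-8\mu^2(6+\ep\mu^2)\\
3&3X_0+2\la H+\la^2L&X_0+2\mu H+3\mu^2L&24\ep\mu^4\\
4&3X_0+\la H-\la^2Y_1&-(1-\mu)^2X_0+\mu(1-\mu)H+3\mu^2Y_1&3\mu^3(4-3\mu)\\
5&X_0-\la^2Y_1&X_0-\mu^2(sX_0+tY_1)&2st\mu^4\\
6&2X_0+\la(H+sX_0)&\mu(H+sX_0)+\mu^2(2Y_1-sH+tX_0)&6s\mu^3+3(t-s^2)\mu^4\\
7&2X_0+\la H&-2X_0-3\mu H+\mu^2(sX_0+tH)&-12\mu^2+8t\mu^3+(3s-2t^2)\mu^4\\
8&2X_0+\la H&-2X_0+\mu(2sX_0-H)+\mu^2((s-t)H-stX_0)&t(s-2t)\mu^4\\
9&2\la X_0+\la^2H&2\mu X_0+\mu^2(rX_0+sX_1+tY_0)&2s(1-t)\mu^4\\\hline
\end{array}\]}

\begin{proposition}\label{ex}
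Each row of the table defines a Lie algebra with $W^+=0$ and the stated $\Psi^-$. Every metric of null type has $W^+=0$. Suitably oriented, \eqref{DS} has $W^+=0$ and $W^-\ne0$.
\end{proposition}

Our main result is that the list is complete.

\begin{theorem}\label{main}
Let $g$ be a left-invariant Riemannian, neutral or holomorphic metric on an oriented 4-dimensional Lie group, with $W^+=0$ and $W^-\ne0$. Then $(\g,g)$ is equivalent to \eqref{DS}, or is of null type, or is equivalent to an entry of the table. In the Riemannian case, only \eqref{DS} with $\ep_1=\ep_2=1$ occurs.
\end{theorem}

The classes overlap, and we do not claim that different parameters give non-isometric metrics. The theorem is nevertheless precise enough to settle two existence problems. Binary quartics will be regarded as equivalent if they differ by a linear substitution and a non-zero factor. A quartic is \textit{equianharmonic} if it is equivalent over $\C$ to $\mu^3-1$ (the fourth root being $\infty$). For $\Psi^-$, this means that $\tr(W^-)^2=0$ but $W^-$ is not nilpotent.

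\begin{theorem}\label{weyl}
(i) A non-zero complex quartic is equivalent to the quartic $\Psi^-$ of a left-invariant holomorphic ASD metric if and only if it is not equianharmonic.

\noindent(ii) A non-zero real quartic is equivalent to the quartic $\Psi^-$ of a left-invariant neutral ASD metric if and only if either it has a root in $\R\cup\{\infty\}$ and is not equianharmonic, or it is equivalent to one of
\[(\mu^2+1)^2,\qquad\mu^4+3\mu^2+3,\qquad\mu^4-3\mu^2+3.\]
\end{theorem}

\begin{theorem}\label{alg}
Every real 4-dimensional Lie algebra has a neutral metric with $W^+=0$ and $W^-\ne0$, with exactly three exceptions: $\R^4$, $\fh_3\oplus\R$, and the extension of $\R^3$ by its identity map.
\end{theorem}

The last sentence of {\bf\ref{main}} is the theorem of De Smedt and Salamon \cite{DS}, who also showed that the isometry class of their metrics does not depend on $\tau$. Their work extended that of Barberis \cite{Bar} on hypercomplex structures. Within Riemannian geometry it has since been generalized to Bach-flat metrics \cite{AGS,CGGGV} and to metrics with half-harmonic Weyl tensor \cite{HH}. Other relations between the spectra of $W^+$ and $W^-$ on Lie groups are studied in \cite{DKP}.

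In neutral signature, the classifications known to us all involve an additional hypothesis. The closest is that of para-hypercomplex Lie algebras by Bla\v zi\'c and Vukmirovi\'c \cite{BV}, which is the case in which every $\alpha$-plane is a subalgebra. Ivanov and Zamkovoy \cite{IZ} observed that some of the resulting metrics have $W^-\ne0$. Hypersymplectic and Einstein Lie groups are treated in \cite{And} and \cite{CZ}. Half conformally flat examples also appear among non-reductive homogeneous spaces \cite{CGGV}, and among conformal structures with $G_2$-symmetric twistor distribution \cite{NST}.

Two of our tools are borrowed. Formula \eqref{plus} is the left-invariant case of Penrose's integrability criterion \cite{Pen}, in the Lax pair form described in \cite{DW}. The encoding of a 3-dimensional unimodular algebra by a self-adjoint map is Milnor's \cite{Mil}.

\section{Building null frames}

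Throughout this section $g$ is neutral or holomorphic. A null frame identifies $\g$ with $\K^2\ot\K^2$, by $X_i=\e_0\ot\e_i$ and $Y_i=\e_1\ot\e_i$. The null vectors are the decomposable tensors. A change of basis in either factor gives another null frame; one in the first factor will be called a \textit{change of $(X,Y)$}. Particular changes of frame are an overall scaling, which rescales all the structure constants, and
\begin{equation}\label{boost}
(X_0,X_1,Y_0,Y_1)\mapsto(t^{-1}X_0,X_1,Y_0,tY_1).
\end{equation}

\begin{lemma}\label{formula}
Write $B^+=x_0X_0+x_1X_1+y_0Y_0+y_1Y_1$, and put $u=x_1-\la x_0$, $v=y_1-\la y_0$. Then
\begin{equation}\label{plus}
\Psi^+=u(v'-y_0)-v(u'-x_0).
\end{equation}
If instead $x_i,y_i$ are the components of $B^-$, and $\{a,b\}=ab'-a'b$, then
\begin{equation}\label{minus}
\Psi^-=2(x_0y_1-x_1y_0)+\{y_0,y_1\}+\mu\big(\{x_1,y_0\}-\{x_0,y_1\}\big)+\mu^2\{x_0,x_1\}.
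\end{equation}
\end{lemma}

\begin{proof}
For \eqref{plus}, see the Appendix. Interchanging $X_1$ with $Y_0$ and expanding gives \eqref{minus}.
\end{proof}

We shall twice need the following special case:
\begin{equation}\label{N}
B^-=a\mu X_0+\mu^2(rX_0+sX_1+tY_0)\quad\Longrightarrow\quad\Psi^-=s(a-2t)\mu^4.
\end{equation}

The next result makes no use of the Jacobi identity. Put $\pi=\e_0+\la\e_1$.

\begin{proposition}\label{forms}
$\Psi^+=0$ if and only if there is a null frame in which one of the following holds:

\noindent(a) $B^+$ takes values in the $\beta$-plane $\spn{X_0,X_1}$;\\
(b) $B^+=F\pi\ot\pi+\pi\ot F\pi$ for a non-zero endomorphism $F$ of $\K^2$;\\
(c) $B^+=3X_0+2\la H+\la^2(Y_1+\kappa X_0)$ with $\kappa\ne0$;\\
(d) $B^+=3X_0+2\la X_1+\la^2Y_0$.

\noindent In (b), $F$ may be conjugated and rescaled at will. In (c), we may take $\kappa=2\ep=\pm2$.
\end{proposition}

\begin{proof}
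If $F\pi=p\e_0+q\e_1$, where $p,q$ have degree at most 1, then (b) reads
\begin{equation}\label{b}
x_0=2p,\qquad x_1=y_0=q+\la p,\qquad y_1=2\la q.
\end{equation}
Substitution into \eqref{plus} gives $\Psi^+=0$ in all four cases.

For the converse, note that a change of $(X,Y)$ acts on $(u,v)$ and $(x_0,y_0)$ by the same matrix, which can be any element of $GL(2,\K)$. Suppose first that $u=v=0$, so that $x_0,y_0$ have degree at most 1. If they are linearly dependent, we can make $y_0=0$, which gives (a). If not, we can make $(x_0,y_0)=(1,\la)$, which gives (b) with $F=\frac12$.

Otherwise some $\alpha$-plane is not a subalgebra, and we take it to be $\spn{X_1,Y_1}$. The coefficient of $\la^3$ in $(u,v)$ is then non-zero, and the coefficient of $\la^2$ in $(u'-x_0,\,v'-y_0)$ is four times as large. Write $(u,v)=c\,(\hat u,\hat v)$ with $c$ monic and $\hat u,\hat v$ coprime. By \eqref{plus},
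\[u'-x_0=e\hat u,\qquad v'-y_0=e\hat v\]
for a polynomial $e$. This has degree $\deg c-1$ and leading coefficient 4. In particular $\deg c\ge1$.

If $\deg c=3$, we can make $\hat v=0$. Then $y_0=y_1=0$, which is (a).

If $\deg c=2$, we can make $(\hat u,\hat v)=(1,\la)$. Then $x_0=c'-e$ has degree at most 1, while $x_1=y_0=c+\la x_0$ and $y_1=\la(2c+\la x_0)$. This has the form \eqref{b}.

If $\deg c=1$, translate $\la$ so that $c=\la$. Write $-(\hat u\e_0+\hat v\e_1)=w_0+\la w_1+\la^2w_2$. By coprimality, $w_0\ne0$ and the $w_i$ span $\K^2$. Since $e=4$,
\[B^+=3w_0\ot\e_0+2\la(w_1\ot\e_0+w_0\ot\e_1)+\la^2(w_2\ot\e_0+w_1\ot\e_1).\]
Replacing $\e_1$ by $\e_1+t\e_0$ in the second factor preserves this form, and replaces $w_1,w_2$ by $w_1+2tw_0$, $w_2+tw_1+t^2w_0$. If $w_0,w_1$ are independent, we can thus arrange that $w_2=\kappa w_0$. A change of $(X,Y)$ then gives (c), or (b) if $\kappa=0$. If they are dependent, we arrange that $w_1=0$ and obtain (d).

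Finally, making the same change of basis in both factors conjugates $F$ up to a scalar, an overall scaling rescales $F$, and \eqref{boost} multiplies $\kappa$ by $t^2$.
\end{proof}

We now bring in the Jacobi identity. By Levi's theorem, $\g$ is solvable or is the direct sum of a 3-dimensional simple algebra and $\K$. Hence $\dim\g'\le3$, and $\g'$ is abelian, isomorphic to $\fh_3$, or simple.

Suppose that $\g'$ is a non-degenerate hyperplane. In a suitable null frame it is then the space of symmetric tensors
\[E=\spn{X_0,H,Y_1},\qquad g(X_0,Y_1)=1,\quad g(H,H)=-2.\]
Matrices will refer to this basis, and $\pr_z$ will denote orthogonal projection onto a non-null vector $z$. Define endomorphisms $D,N,M$ of $E$ by
\[\begin{array}{l}
D=\tfrac12\ad(X_1-Y_0),\qquad M=D+N,\\[4pt]
NX_0=\tfrac12[X_0,H],\qquad NH=[X_0,Y_1],\qquad NY_1=\tfrac12[H,Y_1].
\end{array}\]
Expanding \eqref{B} gives
\begin{equation}\label{MN}
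B^+=M(X_0+\la H+\la^2Y_1),\qquad B^-=(2N-M)(X_0+\mu H+\mu^2Y_1).
\end{equation}
For polynomials with values in $E$, formulae \eqref{plus} and \eqref{minus} coincide. Thus $W^-=0$ whenever $B^-$ is a multiple of a polynomial of the form (b) or (c).

\begin{lemma}\label{hyper}
Suppose that $\g'=E$, $W^+=0$ and $W^-\ne0$. Then $N$ is self-adjoint, and one of the following holds.

\noindent(i) $N$ has rank 1, and its image is spanned by a vector $z$ with
\[Mz=\rho z,\qquad\tr N=2\rho-\tr M.\]
(ii) $N$ is invertible, and the symmetric form $h=g(N^{-1}\cdot,\cdot)$ satisfies
\begin{equation}\label{lyap}
h(Mx,y)+h(x,My)=2g(x,y),\qquad x,y\in E.
\end{equation}
If (i) holds and $M$ is singular, then $M$ has rank 2, $z\notin\im M$ and $\rho=0$. Conversely, any $M$ and self-adjoint $N$ satisfying (i) or (ii) define a Lie algebra by \eqref{MN}.
\end{lemma}

\begin{proof}
On $E$ we have $[x,y]=N(x\times y)$, where $\times$ is the cross product with $X_0\times H=2X_0$, $X_0\times Y_1=H$, $H\times Y_1=2Y_1$. Such a bracket defines a unimodular Lie algebra if and only if $N$ is self-adjoint \cite[\S4]{Mil}, and $\g'$ is unimodular. Since $Dx\times y+x\times Dy=(\tr D-D^*)(x\times y)$, the map $D$ is a derivation if and only if
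\[DN+ND^*=(\tr D)N.\]
If $N=0$ then $\Psi^-=\Psi^+=0$ by \eqref{MN}. So $\g'$ is $\fh_3$ or simple, and $N$ has rank 1 or 3.

In rank 1, $N$ is a multiple of $g(z,\cdot)z$. The displayed equation says that $Dz=\frac12(\tr D)z$, which is (i). In rank 3, derivations of $\g'$ are traceless, and the equation says that $D$ is skew for $h$. This is \eqref{lyap}; conversely, a map that is skew for $h$ is traceless. The assertion about singular $M$ follows from $E=\g'=\im M+\im N$.
\end{proof}

In case (i), $N=(\tr N)\pr_z$ if $z$ is non-null, and $\tr N=0$ if $z$ is null. The basic example is
\begin{equation}\label{model}
D=\diag(1+a,\,2,\,1-a),\qquad N=-k\pr_H,
\end{equation}
for which {\bf\ref{formula}} gives
\begin{equation}\label{modelW}
\Psi^+=-2(k-1)(k-2)\la^2,\qquad\Psi^-=-2(k+1)(k+2)\mu^2,
\end{equation}
in agreement with \cite[1.5]{DS}.

\begin{lemma}\label{real}
Let $k\in\{1,2\}$. A pair $(\g,g)$, which may here be Riemannian, is equivalent to \eqref{DS} if and only if it becomes equivalent over $\C$ to \eqref{model} for some $a\in\C$.
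\end{lemma}

\begin{proof}
Both models have the following properties. The derived algebra is a non-degenerate copy of $\fh_3$ with non-null centre. If $V$ is the orthogonal complement of that centre in $\g'$, there is a unique $\f_1\perp\g'$ such that $\ad\f_1-1$ restricts to a skew endomorphism of $V$. For any basis $x,y$ of $V$,
\[g(\f_1,\f_1)\,g([x,y],[x,y])=k^2\big(g(x,x)g(y,y)-g(x,y)^2\big).\]
(In \eqref{model}, $\f_1=\frac12(X_1-Y_0)$ and $V=\spn{X_0,Y_1}$.) These properties are unaffected by rescaling $g$, and pass to real forms. Given them, scale $g$ so that $g(\f_1,\f_1)=k^2$, choose an orthonormal basis $\f_2,\f_3$ of $V$, and put $\f_4=-[\f_2,\f_3]$. The result is \eqref{DS}. The parameters are related by $a^2=-\ep_1\ep_2\tau^2$, so every $\tau$ arises.
\end{proof}

Two other positions of $\g'$ will occur more than once.

\begin{lemma}\label{borel}
If $\g'=\spn{X_0,X_1,Y_0}$ and $B^+(0)=aX_0\ne0$, then the coefficient of $\la X_1$ in $B^+$ is $-a$.
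\end{lemma}

\begin{proof}
As $[X_0,Y_0]=aX_0$, the algebra $\g'$ is not nilpotent. So it is $\fsl_2$, and $[X_0,\g]$ is the Borel subalgebra $\spn{X_0,Y_0}$. Modulo this subalgebra, $[X_0,Y_1]\equiv0$, and $[X_1,Y_0]\equiv-aX_1$ because $\ad Y_0$ is traceless.
\end{proof}

\begin{lemma}\label{plane}
Suppose that $\g'=\spn{X_0,Y_1}$, $B^+=a(X_0-\la^2Y_1)$ with $a\in\{0,1\}$, and $W^-\ne0$. Then exactly one of the two null lines in $\g'$ is an ideal. If $a=1$, then $(\g,g)$ is given by row 5.
\end{lemma}

\begin{proof}
Since $\g'$ is abelian, $[X_0,Y_1]=0$, and so $[X_1,Y_0]=0$. The Jacobi identity says that the endomorphisms $P=[\,\cdot\,,Y_0]$ and $Q=[\,\cdot\,,X_1]$ of $\g'$ commute. Write
\[PX_0=aX_0,\quad PY_1=sX_0+tY_1,\qquad QY_1=aY_1,\quad QX_0=\tilde tX_0+\tilde sY_1.\]
They commute if and only if $s\tilde s=s(\tilde t-a)=\tilde s(t-a)=0$. Now $B^-=QX_0-\mu^2PY_1$, so $\Psi^-=2\tilde s\tilde t+2st\mu^4$. Hence exactly one of $s,\tilde s$ is non-zero, which is the first assertion. Reversing the order of the frame if necessary, we have $s\ne0$, $\tilde s=0$ and $\tilde t=a$.
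\end{proof}

The situation of {\bf\ref{plane}} cannot therefore arise by complexifying a real pair in which $\g'$ is a definite plane, since conjugation would interchange the two null lines.

\section{Proof of the theorem}

Assume that $W^+=0$ and $W^-\ne0$. Until the last step, $g$ is neutral or holomorphic. Let $U\subseteq\g'$ be the span of the values of $B^+$, which is the image of the self-dual bivectors under the bracket. We take the cases of {\bf\ref{forms}} in reverse order.

\medbreak\noindent\textbf{Case (d).} Here $\g'=U=\spn{X_0,X_1,Y_0}$, which contradicts {\bf\ref{borel}}.

\medbreak\noindent\textbf{Case (c).} Here $\g'=U=E$ and $M=\diag(3,2,1)+2\ep Z$, where $Z=g(X_0,\cdot)X_0$. The eigenvectors of $M$ are $X_0$, $H$ and $Y_1-\ep X_0$, with eigenvalues $3,2,1$.

Consider {\bf\ref{hyper}}(i). If $z=X_0$, then $N$ is a multiple of $Z$. So $-B^-$ has the form (b) or (c), and $W^-=0$. If $z=H$ then $N=-2\pr_z$, and \eqref{MN} gives row 2. If $z=Y_1-\ep X_0$ then $N=-4\pr_z=2\ep\,g(z,\cdot)z$, which gives row 1.

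In {\bf\ref{hyper}}(ii), the linear equation \eqref{lyap} has a unique solution, because no two eigenvalues of $M$ sum to zero. It is given by $N^{-1}=\frac12-\ep Z$. Thus $N=2+4\ep Z$, and we obtain row 3.

\medbreak\noindent\textbf{Case (b), with $\det F\ne0$ and $\tr F\ne0$.} Normalize $\tr F=1$. The map $M$ is the natural action of $F$ on symmetric tensors, so $M=1+A$ with $A$ skew. If $F$ has eigenvalues $f_1,f_2$, those of $M$ are $2f_1,1,2f_2$. Hence $\g'=U=E$, and $A$ has eigenvalues $0,\pm a$ with $a\ne\pm1$.

Consider {\bf\ref{hyper}}(i). If $z$ is non-null, then $Az=0$ and $N=-\pr_z$. Over $\C$ we may take $z=H$, and we obtain \eqref{model} with $k=1$. By {\bf\ref{real}}, this is \eqref{DS}. If $z$ is null, then $\rho=\frac32$, and we may take $2M=\diag(3,2,1)$ and $z=X_0$. As in case (c), $W^-=0$.

In {\bf\ref{hyper}}(ii), put $N^{-1}=1+S$, so that \eqref{lyap} becomes $[A,S]=2S$. If $S=0$ then $2N-M=1-A$, so $B^-$ has the form (b) and $W^-=0$. Thus 2 is an eigenvalue of $\ad A$ on self-adjoint maps. These eigenvalues are $0,0,\pm a,\pm2a$, so $a=\pm2$ and the eigenspace is a line. We may therefore take $M=\diag(3,1,-1)$ and, using \eqref{boost},
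\[SX_0=0,\qquad SH=-X_0,\qquad SY_1=\tfrac12H.\]
Then $N=1-S+S^2$, which gives row 4.

\medbreak\noindent\textbf{Case (b), with $\det F\ne0$ and $\tr F=0$.} Suppose first that the eigenvalues of $F$ lie in $\K$. We may take $B^+=X_0-\la^2Y_1$, so $U=\spn{X_0,Y_1}$. If $\g'=U$, then {\bf\ref{plane}} gives row 5.

Let $\dim\g'=3$, and let $\cK$ be the Killing form of $\g$. From $X_0=[X_0,Y_0]$ and $Y_1=[Y_1,X_1]$ we get $\cK(X_0,X_0)=\cK(Y_1,Y_1)=0$, and
\[\cK(X_0,Y_1)=-\cK([X_0,Y_1],Y_0)=\cK([X_1,Y_0],Y_0)=0.\]
So $\cK$ vanishes on a plane in $\g'$, and $\g'$ is not simple. Being nilpotent, it contains neither $X_1$ nor $Y_0$. Thus $\g'=U+\spn{bX_1+cY_0}$ with $bc\ne0$. Replacing $X_i,Y_i$ by $bX_i,cY_i$ gives $\g'=E$ and $M=\diag(c,0,-b)$. By {\bf\ref{hyper}}(i), $z=H$ and $N=-(\tr M)\pr_H\ne0$. Scaling so that $\tr M=2$, we obtain \eqref{model} with $k=2$, and hence \eqref{DS}.

If $\K=\R$ and the eigenvalues of $F$ are imaginary, we apply this argument to the complexification. The real plane $U$ is definite, so $\g'=U$ is excluded by the remark after {\bf\ref{plane}}. Again {\bf\ref{real}} gives \eqref{DS}.

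\medbreak\noindent\textbf{Case (b), with $\det F=0$.} According as $\tr F$ is non-zero or zero, we may take
\[\text{(b1)}\quad B^+=2X_0+\la H,\qquad\qquad\text{(b2)}\quad B^+=2\la X_0+\la^2H.\]
In both cases $U=\spn{X_0,H}$. Put $\fn=\spn{X_0,X_1,Y_0}$.

Suppose first that $\g'\not\subseteq\fn$, so that $\g'=U+\spn{Y_1-sX_1}$ for some $s$. Replace $Y_i$ by $Y_i-sX_i$. Then $\g'=E$, and $H$ is replaced by $H+sX_0$ in the formulae for $B^+$. Alternative {\bf\ref{hyper}}(i) is impossible. Indeed, in (b1) the kernel of $M$ is the null line $\spn{Y_1}$ although $\tr M\ne0$, and in (b2) we have $\ker M\subset\im M$. So \eqref{lyap} holds.

In (b2), applying \eqref{lyap} to the pairs $(X_0,H)$, $(H,H)$, $(X_0,Y_1)$ gives in turn $h(X_0,X_0)=0$, $h(X_0,H)=-1$, $h(X_0,H)=2$, a contradiction. In (b1), it says that the entries of $h$ are those of $g$, except that $h(H,Y_1)=-s$ and $h(Y_1,Y_1)$ is arbitrary. Hence
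\[NX_0=X_0,\qquad NH=H+sX_0,\qquad NY_1=Y_1-\tfrac12sH+\tfrac12tX_0\]
with $t$ arbitrary. This is row 6.

Next suppose that $\g'\subseteq\fn$ in case (b1). By {\bf\ref{borel}}, $\g'=U$. The Jacobi identity says that $P=[\,\cdot\,,Y_0]$ and $Q=[\,\cdot\,,Y_1]$ commute on this abelian ideal. Since $X_1=H-Y_0$ and $[X_1,Y_1]=0$,
\[PX_0=2X_0,\qquad QX_0+PH=H,\qquad B^-=-2X_0+\mu(QX_0-PH)+\mu^2QH.\]
If $QX_0\notin\spn{X_0}$, then $P=2$. So $QX_0=-H$ and $QH$ is arbitrary, which is row 7. If $QX_0=sX_0$, then $PH=H-sX_0$. As $P$ has distinct eigenvalues, $Q=s+t(P-2)$ for some $t$, which is row 8.

Finally, suppose that $\g'\subseteq\fn$ in case (b2). Let $\delta$ be the derivation $[\,\cdot\,,Y_1]$ of the ideal $\fn$. We have
\[[X_0,Y_0]=0,\qquad\delta X_0=2X_0-[X_1,Y_0],\qquad\delta X_1=H,\]
and we write $\delta Y_0=rX_0+sX_1+tY_0$. We claim that $\fn$ is nilpotent. If $\g'=\fn$, this holds because a simple algebra of dimension 3 contains no abelian plane. If $\g'=U$, then $[X_0,H]=0$ and $X_0$ is central in $\fn$. Unless $\fn$ is abelian, $\delta$ preserves its centre $\spn{X_0}$, and so $[X_1,Y_0]\in\spn{X_0}$. This proves the claim.

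It follows that the abelian plane $\spn{X_0,Y_0}$ contains $\fn'$, and therefore $\delta X_0$. If $s=0$, it contains all values of $B^-$, and $\Psi^-=0$ by \eqref{minus}. So $s\ne0$, and applying $\delta$ to $[X_0,Y_0]=0$ gives $[X_0,X_1]=0$. Thus $X_0$ is central in $\fn$, and $[X_1,Y_0]=cX_0$ for some $c$. Applying $\delta$ to this relation gives $c(1-c-t)=0$. On the other hand, \eqref{N} with $a=2-2c$ gives $\Psi^-=2s(1-c-t)\mu^4$. Hence $c=0$, and we have row 9.

\medbreak\noindent\textbf{Case (a).} We show that $g$ is of null type. A 2-form is anti-self-dual exactly when it vanishes on all $\alpha$-planes. For a non-zero decomposable form, this means that its kernel is a $\beta$-plane. For $d\eta$, it means that $\eta(U)=0$. So \eqref{null} amounts to the existence of a $\beta$-plane $\Sigma=\ker\xi\cap\ker\eta$ with
\begin{equation}\label{Sigma}
U\subseteq\Sigma,\qquad\Sigma+\g'\ne\g.
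\end{equation}
By hypothesis some $\beta$-plane contains $U$. It satisfies \eqref{Sigma} if $\dim\g'-\dim U\le1$. If $U=0$ and $\dim\g'=2$, the remark after {\bf\ref{plane}} shows that $\g'$ contains a null line, and we take the $\beta$-plane through it. We are left with $\dim\g'=3$ and $\dim U\le1$.

If $\g'$ were non-degenerate, $M$ would have rank at most 1. Then {\bf\ref{hyper}}(ii) would hold, and \eqref{lyap} would make $\ker M$ a totally null subspace of $E$ of dimension at least 2. This is impossible, so we may take $\g'=X_0^\perp=\spn{X_0,X_1,Y_0}$. Its null vectors lie in $\spn{X_0,X_1}$ or $\spn{X_0,Y_0}$. If $U\subseteq\spn{X_0,X_1}$, we are done. If not, a change of $(X,Y)$ gives $U=\spn{Y_0}$, and we shall derive a contradiction. Write $[X_0,Y_0]=bY_0$.

If $\g'$ is simple, then $\cK([X_0,Y_0],X_1)\ne0$. So $b\ne0$, and hence $\cK(Y_0,X_0)=0$. Pairing $[X_0,Y_1]+[X_1,Y_0]\in\spn{Y_0}$ with $X_0$ now gives $\cK([X_1,Y_0],X_0)=0$, which is absurd.

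So $\g'$ is nilpotent and $b=0$. The derivation $\delta=[\,\cdot\,,Y_1]$ is surjective, hence bijective, on $\g'/\g''$. Since $\delta X_0,\delta X_1\in\spn{Y_0}+\g''$, the plane $\spn{X_0,X_1}$ meets $\g''$ non-trivially. Thus $\g'\cong\fh_3$. Its centre $\g''$ also lies in the abelian plane $\spn{X_0,Y_0}$, so $\g''=\spn{X_0}$. Consequently
\[[X_0,X_1]=0,\qquad[X_1,Y_0]=cX_0\ne0,\qquad\delta X_0=-cX_0.\]
Write $\delta Y_0=rX_0+sX_1+tY_0$. Applying $\delta$ to the middle relation gives $t=-c$. Then \eqref{N} with $a=-2c$ gives $\Psi^-=0$, the required contradiction.

\medbreak\noindent\textbf{The Riemannian case.} We apply what has been proved to the complexification. Conjugation preserves each of the two families of totally null planes, and fixes no non-zero totally null subspace. This excludes the table. In row 1 exactly one $\alpha$-plane is a subalgebra, since $v=-\la^2$, $u(0)=0$ and $[X_1,Y_1]\notin\spn{X_1,Y_1}$. In row 7 the plane $\g'$ is degenerate. In the other rows $\Psi^-$ has exactly one multiple root.

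Suppose that the complexification is of null type. Then $U$ is real and totally null, so $U=0$. The null form $\xi$ and its conjugate are independent and closed, so $\dim\g'\le2$. Equality is excluded by the remark after {\bf\ref{plane}}. Thus $[x,y]=\omega(x,y)z$ for some $z\ne0$ and some real anti-self-dual form $\omega$. The Jacobi identity gives $\omega\we\iota_z\omega=0$, so $\omega\we\omega=0$. Hence $\omega=0$ and $g$ is flat, a contradiction.

Only \eqref{DS} remains, by {\bf\ref{real}}, and definiteness gives $\ep_1=\ep_2=1$. This completes the proof of {\bf\ref{main}}.\qed

\begin{proof}[Proof of {\bf\ref{ex}}]
Rows 1--4 and 6 are Lie algebras by the converse in {\bf\ref{hyper}}. Rows 5, 7 and 8 are extensions of an abelian plane by two commuting endomorphisms, and row 9 is an extension of the abelian algebra $\fn$. Each row is ASD by {\bf\ref{forms}}, and the last column is obtained by substituting $B^-$ into \eqref{minus}. Metrics of null type fall under {\bf\ref{forms}}(a), by \eqref{Sigma}. For \eqref{DS}, use {\bf\ref{real}} and \eqref{modelW}.
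\end{proof}

\section{Further properties}

\noindent\textbf{Two families of null type.} For any $a,b,c,d,e\in\K$, the relations
\begin{equation}\label{famA}
\begin{array}{lll}
[X_0,X_1]=bX_1+dY_0,\quad&[X_0,Y_0]=aX_1,\quad&[X_0,Y_1]=eX_1,\\[3pt]
[X_1,Y_1]=cX_1,&[Y_0,Y_1]=cY_0,&[X_1,Y_0]=0
\end{array}
\end{equation}
define a Lie algebra, since $X_0$ and $Y_1$ act on the abelian ideal $\spn{X_1,Y_0}$ by commuting maps. The metric is of null type, and \eqref{minus} gives
\begin{equation}\label{WA}
\Psi^-=-(ce\mu^3+3de\mu+2bd).
\end{equation}

Next, suppose that a Lie algebra has a null frame in which
\begin{equation}\label{famB}
[X_0,X_1]=Y_0,\qquad\ad Y_0\text{ and }\ad Y_1\text{ preserve }\spn{X_0,X_1}.
\end{equation}
The Jacobi identity gives $[Y_0,Y_1]=tY_0$ for some $t$, and the metric is again of null type. If $[X_0,Y_1]-[X_1,Y_0]=rX_0+sX_1$, then
\begin{equation}\label{WB}
\Psi^-=-s\mu(3+t\mu^2).
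\end{equation}

\begin{lemma}\label{nullW}
If $g$ is of null type and $W^-\ne0$, then $\Psi^-$ has a root in $\K\cup\{\infty\}$ and is not equianharmonic.
\end{lemma}

\begin{proof}
Choose a null frame with $\Sigma=\spn{X_0,X_1}$ and $\ker\xi=\spn{X_0,X_1,Y_0}$. Let $x_i,y_i$ be the components of $B^-$, so that $y_1=0$. There is nothing to prove if $\mu^2$ divides $\Psi^-$. The closed form $\chi=\tr\ad$ satisfies $\chi(X_0)=x_1(0)$, because $[X_0,Y_0]\in\Sigma$.

Suppose that $\chi(X_0)\ne0$. The plane $\fa=\ker\xi\cap\ker\chi$ contains $\g'$, and is unimodular and therefore abelian. It is complementary to $X_0$ in $\ker\xi$, so a change of frame fixing $X_0$ gives $\fa=\spn{X_1,Y_0}$. Then $U\subseteq\Sigma\cap\fa=\spn{X_1}$, and all the relations \eqref{famA} hold except possibly the one for $[Y_0,Y_1]$. If $d=0$, then $\mu^2$ divides $y_0$, and hence $\Psi^-$. If $d\ne0$, the remaining relation holds too, since $\ad Y_1$ commutes with $\ad X_0$ on $\fa$. The quartic \eqref{WA} has a root at $\infty$. It could only be equianharmonic if $de=0$ and $ce\ne0$, which is impossible.

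Suppose that $\chi(X_0)=x_1(0)=0$. If $y_0(0)=0$, then $\mu^2$ divides $\Psi^-$. If not, a change of $(X,Y)$ gives $[X_0,X_1]=Y_0$, and so $\chi(Y_0)=0$. If $\chi(X_1)$ were non-zero, we would have $\g'\subseteq\spn{X_0,Y_0}$, whence $x_1=0$ and $\Psi^-=0$. But $\chi(X_1)$ is the $Y_0$-component of $[X_1,Y_0]$, so $[X_1,Y_0]\in\Sigma$. Together with $U\subseteq\Sigma$, this gives \eqref{famB}. The quartic \eqref{WB} has a root at 0, and either has a triple root or is equivalent over $\C$ to $\mu^3-\mu$.
\end{proof}

\medbreak\noindent\textbf{The possible Weyl tensors.} We can now prove {\bf\ref{weyl}}. The quartics in rows 2--9 have a multiple root at 0. Those of \eqref{DS} have two double roots by \eqref{modelW}, so over $\R$ they are equivalent to $\mu^2$ or $(\mu^2+1)^2$. Row 1 gives $\mu^4\pm3\mu^2+3$. These are not equianharmonic, since $\mu^4+p\mu^2+q$ can only be so if $p^2+12q=0$. In view of {\bf\ref{main}} and {\bf\ref{nullW}}, the stated conditions are necessary.

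Conversely, a quartic with a simple root in $\K\cup\{\infty\}$ is equivalent to $\mu^3+p\mu+q$, and is equianharmonic exactly when $p=0\ne q$. Every other pair $(p,q)$ arises from \eqref{WA} with $c=e=1$.

A quartic that has roots in $\K\cup\{\infty\}$, none of them simple, is equivalent to $\mu^4$, to $\mu^2$, or (over $\R$) to $\mu^2(\mu^2+1)$. These arise respectively from row 3, from \eqref{model}, and from row 2 with $\ep=1$.

It remains to realize $(\mu^2+1)^2$. The two roots for \eqref{DS} are the $\beta$-planes through the null lines of $\spn{\f_2,\f_3}$. They are interchanged by conjugation when $\ep_1=\ep_2=-1$.\qed

The cross-ratio of the roots of $\Psi^-$, taken up to permutation, is a local conformal invariant. So \eqref{famA} contains a continuum of local conformal classes. By contrast, the proof shows that a left-invariant neutral ASD metric for which $\Psi^-$ has no real root is given by row 1, or by \eqref{DS} with $\ep_1=\ep_2=-1$.

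\medbreak\noindent\textbf{The possible Lie algebras.} To prove {\bf\ref{alg}}, we use one standard fact. A real solvable Lie algebra of dimension 4 is an extension of $\R^3$ or $\fh_3$ by a derivation, or is isomorphic to $\aff(\R)\oplus\aff(\R)$ or $\aff(\C)$; see \cite{ABDO}. A metric will be specified by declaring a basis to be a null frame.

The last two algebras are given by \eqref{famA} with $a=\pm1$, $b=0$ and $c=d=e=1$.

A non-solvable algebra has a basis with $\f_4$ central and
\[[\f_1,\f_2]=\f_3,\qquad[\f_2,\f_3]=\ep\f_1,\qquad[\f_3,\f_1]=\ep\f_2.\]
The frame $(\f_1+\f_2,\f_2,\f_3,\f_4)$ satisfies \eqref{famB}, with $s=\ep$ in \eqref{WB}. In particular, the compact group $U(2)$ carries an example.

Let $\g$ be an extension of $\fh_3=\spn{X_0,X_1,Y_0}$, where $[X_0,X_1]=Y_0$. Adding an element of $\fh_3$ to $Y_1$, we can arrange \eqref{famB}. If $\ad Y_1$ is not scalar on $\spn{X_0,X_1}$, choose $X_0$ not to be an eigenvector, so that $s\ne0$. If it is a non-zero scalar, $\g$ is the algebra \eqref{DS} with $\tau=0$. If it is zero, $\g=\fh_3\oplus\R$.

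Let $\g$ be an extension of $\R^3=\spn{X_0,X_1,Y_0}$ by a non-scalar map $\delta=[\,\cdot\,,Y_1]$. For each real eigenvalue $t$, there is an invariant plane $\Sigma=\spn{X_0,X_1}$ such that $\delta$ acts as $t$ on the quotient. The resulting metric is of null type. Writing $\delta X_0=aX_0+bX_1$ and $\delta Y_0=rX_0+sX_1+tY_0$, we find
\[\Psi^-=-bt\mu^3+(as-br-2st)\mu^4.\]
Suppose that we can take $t\ne0$. If $\delta|_\Sigma$ is not scalar, we can make $b\ne0$. If $\delta|_\Sigma=a$, we can make $s\ne0$, which suffices unless $a=2t$. In that event we start from the eigenvalue $2t$ instead, for which $\delta|_\Sigma$ is not scalar. Now suppose that 0 is the only real eigenvalue. If $\delta$ has rank 2, we can make $\delta X_0,\delta Y_0$ independent, so that $as-br\ne0$. If it has rank 1, then $\g=\fh_3\oplus\R$.

Lastly, we check the three exceptions. In $\R^4$, and in the extension of $\R^3$ by the identity, every plane is a subalgebra. So $u=v=0$ for both orientations, and $W=0$. In $\fh_3\oplus\R$ we have $[x,y]=\omega(x,y)z$, where $\omega$ is decomposable and $z\in\ker\omega$. Thus $B^\pm=w^\pm z$ for scalar polynomials $w^\pm$, and {\bf\ref{formula}} gives $\Psi^\pm=g(z,z)(w^\pm)^2$. If $W^+=0$ and $W^-\ne0$, then $z$ is non-null and $\omega$ is anti-self-dual. But then $\ker\omega$ is a totally null plane containing $z$, a contradiction.\qed

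\section{Appendix}

We prove \eqref{plus}, with the convention $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Put $X=X_0+\la X_1$ and $Y=Y_0+\la Y_1$. Then $(X,X_1,Y,Y_1)$ is a null frame for each $\la$, and
\[[X,Y]=x_0X+y_0Y+uX_1+vY_1.\]
Define $\theta\in\g^*$, depending on $\la$, by $\theta(z)=g(\nabla_zX,Y)$. Koszul's formula gives $\theta(X)=-v$ and $\theta(Y)=u$. Differentiating these relations with respect to $\la$,
\[\theta'(X)=-v'-\theta(X_1),\qquad\theta'(Y)=u'-\theta(Y_1).\]
Since $\nabla_z$ is skew, there are $a,b,c,d\in\g^*$ such that
\[\nabla_zX=a(z)X+b(z)Y-\theta(z)X_1,\qquad\nabla_zY=c(z)X+d(z)Y-\theta(z)Y_1.\]
Moreover $\theta'(z)=g(\nabla_zX_1,Y)+g(\nabla_zX,Y_1)=d(z)+a(z)$. Therefore
\begin{align*}
\Psi^+&=g(\nabla_XX,\nabla_YY)-g(\nabla_YX,\nabla_XY)-\theta([X,Y])\\
&=\theta(X)\theta'(Y)-\theta(Y)\theta'(X)-\theta([X,Y])\\
&=-v\big(u'-\theta(Y_1)\big)+u\big(v'+\theta(X_1)\big)+x_0v-y_0u-u\,\theta(X_1)-v\,\theta(Y_1)\\
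&=u(v'-y_0)-v(u'-x_0).
\end{align*}

{\small
\begin{thebibliography}{99}\itemsep0pt
\bibitem{AGS} E.~Abbena, S.~Garbiero, S.~Salamon: Bach-flat Lie groups in dimension 4, C.~R. Math. Acad. Sci. Paris 351 (2013), 303--306.
\bibitem{And} A.~Andrada: Hypersymplectic four-dimensional Lie algebras, arXiv:math/0310462.
\bibitem{ABDO} A.~Andrada, M.L.~Barberis, I.~Dotti, G.~Ovando: Product structures on four dimensional solvable Lie algebras, Homology Homotopy Appl. 7 (2005), 9--37.
\bibitem{Bar} M.L.~Barberis: Hypercomplex structures on four-dimensional Lie groups, Proc. Amer. Math. Soc. 125 (1997), 1043--1054.
\bibitem{BV} N.~Bla\v zi\'c, S.~Vukmirovi\'c: Four-dimensional Lie algebras with a para-hypercomplex structure, arXiv:math/0310180.
\bibitem{CZ} G.~Calvaruso, A.~Zaeim: Neutral metrics on four-dimensional Lie groups, J. Lie Theory 25 (2015), 1023--1044.
\bibitem{CGGGV} E.~Calvi\~no-Louzao, X.~Garc\'ia-Mart\'inez, E.~Garc\'ia-R\'io, I.~Guti\'errez-Rodr\'iguez, R.~V\'azquez-Lorenzo: Conformally Einstein and Bach-flat four-dimensional homogeneous manifolds, J. Math. Pures Appl. 130 (2019), 347--374.
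\bibitem{CGGV} E.~Calvi\~no-Louzao, E.~Garc\'ia-R\'io, I.~Guti\'errez-Rodr\'iguez, R.~V\'azquez-Lorenzo: Conformal geometry of non-reductive four-dimensional homogeneous spaces, arXiv:1602.08266.
\bibitem{HH} E.~Calvi\~no-Louzao et al.: Homogeneous four-manifolds with half-harmonic Weyl curvature tensor.
\bibitem{DKP} A.~Derdzinski, S.~Kim, J.H.~Park: Conformal parity, arXiv:2611.25497.
\bibitem{DS} V.~De Smedt, S.~Salamon: Anti-self-dual metrics on Lie groups, Contemp. Math. 308 (2002), 63--75; arXiv:math/0112142.
\bibitem{DW} M.~Dunajski, S.~West: Anti-self-dual conformal structures in neutral signature, arXiv:math/0610280.
\bibitem{IZ} S.~Ivanov, S.~Zamkovoy: Para-Hermitian and para-quaternionic manifolds, arXiv:math/0310415.
\bibitem{Mil} J.~Milnor: Curvatures of left invariant metrics on Lie groups, Adv. Math. 21 (1976), 293--329.
\bibitem{NST} P.~Nurowski, K.~Sagerschnig, D.~The: Conformal structures with $G_2$-symmetric twistor distribution, arXiv:2411.01936.
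\bibitem{Pen} R.~Penrose: Nonlinear gravitons and curved twistor theory, Gen. Relativity Gravitation 7 (1976), 31--52.
\end{thebibliography}}

\end{document}
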